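\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title[Stochastic sewing by Young's argument]{Stochastic sewing in Banach spaces\\ by Young's argument}
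\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of L\^e's stochastic sewing lemma in Banach spaces, with
general controls and conditional moment bounds. It is Young's deletion argument,
with a quarter of the points deleted at each step.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Sewing lemmas build an integral out of local approximations to it. Their
prototype is Young's work \cite{You36} on Stieltjes integration, where a Riemann
sum is estimated by deleting the points of its partition one after another. Lyons
\cite{Lyo98} brought this argument into the theory of rough paths, and abstract
formulations were given by Gubinelli \cite{Gub04} and by Feyel and de La Pradelle
\cite{FdLP06}.

L\^e \cite{Le20} discovered that much less regularity is needed when the local
approximations are random and adapted. In \cite{Le23} he extended this stochastic
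sewing lemma to Banach spaces, allowing for general controls and for the
conditional moment norms used in the study of rough stochastic differential
equations \cite{FHL21}. The purpose of this note is to give a simpler proof of
the main theorem of \cite{Le23}, in its full generality.

\smallskip
We first recall the setting. Fix $T>0$ and put $\Delta=\{(s,t):0\le s\le t\le T\}$.
A \emph{control} is a continuous function $w:\Delta\to[0,\infty)$ which is
superadditive, that is, $w(s,u)+w(u,t)\le w(s,t)$ for $s\le u\le t$. It vanishes
on the diagonal and is monotone under inclusion of intervals. Given a family
$(A_{s,t})_{(s,t)\in\Delta}$ of random variables in a separable Banach space $V$
and a partition $\pi$ of an interval, we write
\[
 \delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t},\qquad
 A^\pi=\sum_{[u,v]\in\pi}A_{u,v},\qquad
 |\pi|_w=\max_{[u,v]\in\pi}w(u,v).
\]
The question is whether the Riemann sums $A^\pi$ converge as $|\pi|_w\to0$. The
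geometry of $V$ enters through the following notion.

\begin{definition}\label{def:type}
The space $V$ has \emph{martingale type} $\p\in[1,2]$ if there are
$m\in(1,\infty)$ and $K<\infty$ such that all $L_m$-integrable $V$-valued
martingales $(f_i)_{i=0}^N$ satisfy
\begin{equation}\label{eq:type}
 \E|f_N|_V^m\le K^m\,\E\Big(|f_0|_V^\p+\sum_{i=1}^N|f_i-f_{i-1}|_V^\p\Big)^{m/\p}.
\end{equation}
\end{definition}

Without conditional norms, the result reads as follows. The full statement is
Theorem~\ref{thm:main}.

\begin{theoremA}[L\^e \cite{Le23}]
Let $V$ have martingale type $\p$, let $w$ be a control and let $2\le m<\infty$.
Assume that each $A_{s,t}$ is $\F_t$-measurable and that, for some $\Gamma,\e>0$
and all $0\le s\le u\le t\le T$,
\begin{equation}\label{eq:hypA}
 \|\E(\delta A_{s,u,t}|\F_s)\|_{V;m}\le\Gamma w(s,t)^{1+\e},\qquad
 \|\delta A_{s,u,t}\|_{V;m}\le\Gamma w(s,t)^{\frac1\p+\e}.
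\end{equation}
Then $A^\pi-A_{0,T}$ converges in $L_m(V)$ along partitions $\pi$ of $[0,T]$ with
$|\pi|_w\to0$. In particular, so does $A^\pi$ if $A_{0,T}\in L_m(V)$.
\end{theoremA}

Let us see why Young's argument does not apply as it stands. If a partition of
$[s,t]$ has $N$ interior points, then one of them, $u$, has neighbours $u^\pm$
with $w(u^-,u^+)\le2w(s,t)/N$. Deleting $u$ changes the Riemann sum by
$\delta A_{u^-,u,u^+}$. In the deterministic case this error is $O(N^{-1-\e})$,
which is summable. Under \eqref{eq:hypA} it is only $O(N^{-1/\p-\e})$. Nor can
\eqref{eq:type} be applied to the successive errors, because their time intervals
may be nested.

The proofs in \cite{Le20,Le23} therefore take another route, based on an
allocation argument of Yaskov \cite{Yas18}. In \cite{Le23} one first constructs
dyadic points adapted to $w$. The points of an arbitrary partition are then
allocated to the dyadic cells, generation by generation, which expands the
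Riemann sum into a double series of four-point remainders
\cite[Lemma~3.6]{Le23}. A martingale estimate within each generation gives a
bound that is uniform over partitions \cite[Lemma~3.7]{Le23}. A second martingale
estimate gives the Cauchy property, and a third the rate of convergence.
Allocation also underlies the extensions \cite{MP24,AP24}, and
\cite[Section~7]{AP24} presents it as the necessary replacement for Young's
argument. The short proof in the lecture notes \cite[Theorem~2.3]{But25}, which
concerns $V=\R^d$ and $w(s,t)=t-s$, takes the convergence of the Riemann sums as
a hypothesis.

\smallskip
Our observation is that Young's argument does work if many points are deleted at
once. By Markov's inequality, at least $N/4$ of the $N$ points are pairwise
non-adjacent and satisfy $w(u^-,u^+)\le4w(s,t)/N$. Their errors live on
non-overlapping intervals, so after centring they are martingale differences.
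Deleting all of them costs
\[
 O\big(N\cdot N^{-1-\e}+N^{1/\p}\cdot N^{-1/\p-\e}\big)=O(N^{-\e}),
\]
and these costs are summable because $N$ now decreases geometrically. Protecting
the points of a coarser partition from deletion, we get a single estimate,
Lemma~\ref{lem:refine}, which contains the uniform bound, the Cauchy property and
the rate. No dyadic points or other auxiliary grids are constructed, nothing is
allocated, and the martingale estimate is applied in one place only.

Apart from Young's idea, we borrow the following. Lemma~\ref{lem:mart} is a
special case of \cite[Lemma~2.4]{Le23}, and we include its proof, which is the
same. The cost of inserting at most one point into each interval of a partition
is also the basic estimate of Bally and L\"ocherbach \cite[Lemma~2.1]{BL26}, who
build on \cite{ABC24}. They work with Lipschitz maps on a Hilbert-valued $L_2$
space and with $w(s,t)=t-s$, and they iterate the estimate along dyadic grids.
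Finally, repeatedly removing a fixed fraction of cheap, non-adjacent vertices is a
familiar device in algorithms, for instance in Kirkpatrick's method of point
location \cite{Kir83}. We are not aware of an earlier use of it in a sewing lemma.

\smallskip
Section~\ref{sec:prelim} contains the probabilistic preliminaries. The theorem is
stated and proved in Section~\ref{sec:sewing}.

\smallskip
A word on notation. The norm of $L_m=L^m(\Omega)$ is $\|\cdot\|_m$, and that of
$L_m(V)=L^m(\Omega;V)$ is $\|X\|_{V;m}=\||X|_V\|_m$. A partition of $[s,t]$ is a
finite subset of $[s,t]$ containing $s$ and $t$, and $[u,v]\in\pi$ means that
$u<v$ are consecutive points of $\pi$. Empty sums and maxima are zero. All
partitions are deterministic.

\section{Vector valued random variables}\label{sec:prelim}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\PP)$ and
abbreviate $\E(\,\cdot\,|\F_s)$ to $\E_s$. From now on, $V$ is a separable Banach
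space of martingale type $\p\in[1,2]$, and the exponents
\[
 \p\le m\le n\le\infty,\qquad m<\infty,
\]
are fixed. If \eqref{eq:type} holds for one exponent in $(1,\infty)$, then it
holds for every such exponent, with a constant depending on the exponent
\cite[Proposition~3.5.27]{HvNVW16}. For $\p=1$ it holds for all $m\ge1$ with
$K=1$, by the triangle inequality. So we may fix a constant $K$ for which
\eqref{eq:type} is true with our $m$.

For a $V$-valued random variable $X$, put
\[
 \|X\|_{m,n,s}=\big\|\big(\E_s|X|_V^m\big)^{1/m}\big\|_n .
\]
This is the quantity denoted by $\|\|X|\F_s\|_{V;m}\|_n$ in \cite{Le23}. It obeys
the triangle inequality, by the conditional and the ordinary Minkowski
inequalities. Its $m$-th power is $\|\E_s|X|_V^m\|_{n/m}$, and conditional
expectations are contractions of $L_{n/m}$. Hence
\begin{equation}\label{eq:mono}
 \|X\|_{V;m}\le\|X\|_{m,n,s}\le\|X\|_{m,n,u}\le\|X\|_{V;n}\qquad(s\le u).
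\end{equation}
If $X_j\to X$ in $L_m(V)$, then $X_j\to X$ and $\E_sX_j\to\E_sX$ almost surely
along a subsequence. By Fatou's lemma and its conditional version,
\begin{equation}\label{eq:fatou}
 \|\E_sX\|_{V;n}\le\sup_j\|\E_sX_j\|_{V;n},\qquad
 \|X\|_{m,n,s}\le\sup_j\|X_j\|_{m,n,s}.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $s\le a_1\le b_1\le a_2\le\dots\le a_N\le b_N\le T$. For each $i$, let
$Z_i\in L_m(V)$ be $\F_{b_i}$-measurable, with
\[
 \|\E_{a_i}Z_i\|_{V;n}\le\alpha,\qquad \|Z_i-\E_{a_i}Z_i\|_{m,n,a_i}\le\beta .
\]
Then $S=Z_1+\dots+Z_N$ satisfies
\[
 \|\E_sS\|_{V;n}\le N\alpha,\qquad \|S\|_{m,n,s}\le N\alpha+KN^{1/\p}\beta .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\E_sZ_i=\E_s\E_{a_i}Z_i$. For the second, put
$Y_i=Z_i-\E_{a_i}Z_i$ and $M=\sum_iY_i$. By \eqref{eq:mono},
$\|S-M\|_{m,n,s}\le N\alpha$. For every $G\in\F_s$, the variables $\1_GY_i$ are
martingale differences for the filtration
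$\F_s\subset\F_{b_1}\subset\dots\subset\F_{b_N}$. Applying \eqref{eq:type} to
them, with $G$ arbitrary, we get
$\E_s|M|_V^m\le K^m\E_s(\sum_i|Y_i|_V^\p)^{m/\p}$ almost surely. As $m/\p\ge1$,
the conditional Minkowski inequality gives
\[
 \big(\E_s|M|_V^m\big)^{\p/m}\le K^\p\sum_i\big(\E_s|Y_i|_V^m\big)^{\p/m}.
\]
Taking $L_{n/\p}$ norms and using \eqref{eq:mono}, we conclude that
\[
 \|M\|_{m,n,s}^\p\le K^\p\sum_i\|Y_i\|_{m,n,s}^\p\le K^\p N\beta^\p .\qedhere
\]
\end{proof}

\section{The stochastic sewing lemma}\label{sec:sewing}

\subsection{The results}

The next statement is \cite[Theorem~3.1]{Le23}. The joint measurability of $A$ in
$(\omega,s,t)$, which is assumed there, will not be needed.

\begin{theorem}[Stochastic sewing in Banach spaces]\label{thm:main}
Let $w$ be a control. For $(s,t)\in\Delta$, let $A_{s,t}$ be an $\F_t$-measurable
$V$-valued random variable, with $A_{s,s}=0$. Assume that there are
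$\Gamma_1,\Gamma_2\ge0$ and $\e_1,\e_2>0$ such that, whenever
$0\le s\le u\le t\le T$,
\begin{align}
 \|\E_s\delta A_{s,u,t}\|_{V;n}&\le\Gamma_1w(s,t)^{1+\e_1},\label{eq:h1}\\
 \|\delta A_{s,u,t}-\E_s\delta A_{s,u,t}\|_{m,n,s}
   &\le\Gamma_2w(s,t)^{\frac1\p+\e_2}.\label{eq:h2}
\end{align}
Then the following hold.
\begin{enumerate}[\upshape(a)]
\item For every $t\in[0,T]$, the sums $A^\pi$ over partitions $\pi$ of $[0,t]$
converge in probability, as $|\pi|_w\to0$, to an $\F_t$-measurable limit $\A_t$.
Moreover, $A^\pi-A_{0,t}\to\A_t-A_{0,t}$ in $L_m(V)$.
\item For every $(s,t)\in\Delta$,
\begin{align*}
 \|\E_s(\A_t-\A_s-A_{s,t})\|_{V;n}&\le C_1\Gamma_1w(s,t)^{1+\e_1},\\
 \|\A_t-\A_s-A_{s,t}\|_{m,n,s}
   &\le C_1\Gamma_1w(s,t)^{1+\e_1}+C_2\Gamma_2w(s,t)^{\frac1\p+\e_2}.
\end{align*}
\end{enumerate}
Here $C_1$ depends only on $\e_1$, and $C_2$ only on $\e_2$, $\p$ and $K$.
\end{theorem}

The same proof gives the rate of convergence of \cite[Corollary~3.2]{Le23}, and
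does so in the conditional norm.

\begin{corollary}[Rate of convergence]\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, every partition $\rho$ of $[s,t]$
satisfies
\[
 \|\A_t-\A_s-A^\rho\|_{m,n,s}
 \le C_1\Gamma_1w(s,t)|\rho|_w^{\e_1}+C_2\Gamma_2w(s,t)^{\frac1\p}|\rho|_w^{\e_2}.
\]
\end{corollary}

\subsection{Proofs}

We begin by choosing the points to delete.

\begin{lemma}\label{lem:thin}
Let $\rho\subsetneq\sigma$ be partitions of $[s,t]$ and let
$N=\#(\sigma\setminus\rho)$. For $u\in\sigma\setminus\rho$, denote by $u^-<u^+$
the neighbours of $u$ in $\sigma$. There is a set $U\subset\sigma\setminus\rho$ of
at least $N/4$ points such that the intervals $[u^-,u^+]$, $u\in U$, have disjoint
interiors and
\[
 w(u^-,u^+)\le\min\{|\rho|_w,\,4w(s,t)/N\}\qquad(u\in U).
\]
\end{lemma}

\begin{proof}
List $\sigma\setminus\rho$ in increasing order and keep the points of odd rank.
There are at least $N/2$ of them, and no two are neighbours in $\sigma$, so their
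intervals $[u^-,u^+]$ have disjoint interiors. By superadditivity, the
corresponding numbers $w(u^-,u^+)$ add up to at most $w(s,t)$. Hence at most $N/4$
of these numbers exceed $4w(s,t)/N$. Discard those points and call the rest $U$.
Finally, $(u^-,u^+)$ contains no point of $\rho$, so $w(u^-,u^+)\le|\rho|_w$.
\end{proof}

\begin{lemma}\label{lem:refine}
Under the hypotheses of Theorem~\ref{thm:main}, let $\rho\subset\pi$ be partitions
of $[s,t]$. Put $W=w(s,t)$ and $\eta=|\rho|_w$. Then $A^\pi-A^\rho\in L_m(V)$ and
\begin{align}
 \|\E_s(A^\pi-A^\rho)\|_{V;n}&\le C_1\Gamma_1W\eta^{\e_1},\label{eq:r1}\\
 \|A^\pi-A^\rho\|_{m,n,s}
   &\le C_1\Gamma_1W\eta^{\e_1}+C_2\Gamma_2W^{1/\p}\eta^{\e_2}.\label{eq:r2}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma_0=\pi$. As long as $N_j=\#(\sigma_j\setminus\rho)$ is positive, apply
Lemma~\ref{lem:thin} to $\rho\subsetneq\sigma_j$ to get a set $U_j$, and put
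$\sigma_{j+1}=\sigma_j\setminus U_j$. Then $N_{j+1}\le\frac34N_j$, so
$\sigma_L=\rho$ for some $L$. No two points of $U_j$ are neighbours in $\sigma_j$,
and therefore
\[
 A^\rho-A^\pi=\sum_{j<L}S_j,\qquad
 S_j:=A^{\sigma_{j+1}}-A^{\sigma_j}=\sum_{u\in U_j}\delta A_{u^-,u,u^+},
\]
with neighbours taken in $\sigma_j$. Each $\delta A_{u^-,u,u^+}$ is
$\F_{u^+}$-measurable, and it lies in $L_m(V)$ by \eqref{eq:h1}, \eqref{eq:h2} and
\eqref{eq:mono}. The sum $S_j$ has at most $N_j$ terms, whose intervals have
disjoint interiors and satisfy $w(u^-,u^+)\le h_j:=\min\{\eta,4W/N_j\}$. So
Lemma~\ref{lem:mart}, with \eqref{eq:h1} and \eqref{eq:h2}, yields
\begin{equation}\label{eq:round}
\begin{aligned}
 \|\E_sS_j\|_{V;n}&\le\Gamma_1N_jh_j^{1+\e_1},\\
 \|S_j\|_{m,n,s}&\le\Gamma_1N_jh_j^{1+\e_1}+K\Gamma_2N_j^{1/\p}h_j^{1/\p+\e_2}.
\end{aligned}
\end{equation}

It remains to sum over $j$. If $\eta=0$, all these bounds vanish. Otherwise put
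$x_j=4W/(\eta N_j)>0$, so that $x_{j+1}\ge\frac43x_j$ and
$h_j=\eta\min\{1,x_j\}$. For $\theta,\e>0$, comparison with two geometric series
gives
\[
 \sum_{j<L}N_j^\theta h_j^{\theta+\e}
 =(4W)^\theta\eta^\e\Big(\sum_{x_j\le1}x_j^{\e}+\sum_{x_j>1}x_j^{-\theta}\Big)
 \le c(\theta,\e)\,W^\theta\eta^\e,
\]
where
$c(\theta,\e)=4^\theta\big[(1-(3/4)^\e)^{-1}+(1-(3/4)^\theta)^{-1}\big]$.
Together with \eqref{eq:round}, this proves the lemma with $C_1=c(1,\e_1)$ and
$C_2=Kc(1/\p,\e_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}]
Fix $(s,t)\in\Delta$. Since $w$ is uniformly continuous and vanishes on the
diagonal, $[s,t]$ has partitions with $|\pi|_w$ arbitrarily small. Comparing two
partitions $\pi,\pi'$ with $\pi\cup\pi'$, we see from \eqref{eq:r2} and
\eqref{eq:mono} that $\|A^\pi-A^{\pi'}\|_{V;m}\to0$ as $|\pi|_w,|\pi'|_w\to0$. The
variables $A^\pi-A_{s,t}$ are $\F_t$-measurable, and they belong to $L_m(V)$ by
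Lemma~\ref{lem:refine} with $\rho=\{s,t\}$. Hence they converge in $L_m(V)$ to an
$\F_t$-measurable limit, which we write as $I_{s,t}-A_{s,t}$. This proves (a),
with $\A_t=I_{0,t}$.

Concatenating partitions of $[0,s]$ and $[s,t]$ shows that $I_{s,t}=\A_t-\A_s$
almost surely. Now fix a partition $\rho$ of $[s,t]$ and let $|\pi|_w\to0$ along
refinements $\pi$ of $\rho$. By \eqref{eq:fatou}, the bounds \eqref{eq:r1} and
\eqref{eq:r2} remain true with $\A_t-\A_s$ in place of $A^\pi$. This gives
Corollary~\ref{cor:rate}, and the choice $\rho=\{s,t\}$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $n=m$, so that $\|\cdot\|_{m,m,s}=\|\cdot\|_{V;m}$. By \eqref{eq:hypA}, we
have $A_{s,s}=-\delta A_{s,s,s}=0$ almost surely, and \eqref{eq:h1} and
\eqref{eq:h2} hold with $\Gamma_1=\Gamma$, $\Gamma_2=2\Gamma$ and
$\e_1=\e_2=\e$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{remark}
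The continuity of $w$ was used only to know that partitions with small $|\pi|_w$
exist. Lemmas~\ref{lem:thin} and~\ref{lem:refine} hold, with the same constants,
for every superadditive function $w:\Delta\to[0,\infty)$.
\end{remark}

\end{document}
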